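# On telling apart inflationary models with heavy fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective field theory of inflation obtained by integrating out any number of heavy scalars, at tree level and at leading order in a small phase velocity. We identify a tower of multipoles of the squeezed bispectrum that is independent of all free cubic couplings. The first, the quadrupole, is always positive, and it is bounded above and below by explicit multiples of the inverse squared phase velocity at horizon exit. When the heavy fields alone slow down the curvature perturbation, the tower determines the dispersion relation uniquely. We also derive a soft theorem for every higher correlator. For the trispectrum it yields a parameter-free ratio, equal to $21/50$ for a constant speed of sound and to about $1.253$ in the new physics regime. No choice of couplings can therefore make these two theories degenerate.

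## 1 Introduction & summary

Fields much heavier than the Hubble scale $H$ can affect the primordial curvature perturbation $\mathcal R$ without being excited. In the effective field theory (EFT) of inflation [1], they act as a medium that slows down the Goldstone boson $\pi=-\mathcal R/H$. A single heavy field leads to the dispersion relation [2, 3]

$$
\omega=v(p)\,p,\qquad v^2(p)=c_s^2+\frac{p^2}{\Lambda^2}, \tag{1.1}
$$

where $p$ is the physical momentum and $\Lambda$ is the scale of heavy physics. The number $b=c_s^2\Lambda/H$ decides which term dominates when the modes freeze. The limit $b\gg1$ is the usual low-derivative EFT, and $b\ll1$ is known as the new physics regime.

Gwyn, Palma, Sakellariadou and Sypsas [4] compared these limits. They estimated that $f_{\rm NL}\sim v_*^{-2}$, where $v_*$ is the phase velocity at $\omega=H$, and confirmed this for $b\ll1$ by computing the bispectrum. The shapes were so similar in the two limits that they regarded the theories as degenerate in practice. They left open whether some corner of the trispectrum could separate them.

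The model with one additional field is now much better understood. Effective and numerical treatments [5–7] were followed by exact mode functions [8] and exact bispectra at arbitrary mixing [9–12]. These bispectra depend on several free cubic couplings, and their equilateral component can have either sign or vanish [10, 13]. Sign constraints have been obtained for de Sitter invariant sectors coupled perturbatively to the inflaton [14].

The work closest to ours is that of Creminelli et al. [15], who interpreted the squeezed bispectrum at second order in the soft momentum as the effect of a curved, anisotropic background. They also argued for the parametric estimate $f_{\rm NL}\sim v_*^{-2}$. For constant $c_s$, their eq. (3.5) has a quadrupole that does not involve the free cubic coupling.

In this article we ask which features of the correlators survive arbitrary couplings, and how much they reveal about a general heavy sector. For a triangle with sides $k_1,k_2,q$, define $k=\sqrt{k_1k_2}$ and $\mu=(k_1-k_2)/q$. We will show that the bispectrum $B$ and the power spectrum $P$ satisfy

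$$
\frac{B}{P_qP_k}=\sum_{j\ge1}\theta_j\left(\frac{\mu q}{k}\right)^{2j}+\ldots, \tag{1.2}
$$

where the omitted terms contribute to the Legendre multipole $\ell$ in $\mu$ only at order $q^{\ell+2}$. Each $\theta_j$ is thus an observable, and it depends on $v(p)$ alone. We obtain three results.

First, the relation between non-Gaussianity and phase velocity is an inequality valid for any number of fields, any masses and any couplings:

$$
\frac1{32\,v_*^2}\le\theta_1\le\frac{13}{v_*^2},\qquad
\frac{v_*}{3}\le\frac{r}{16\epsilon}\le\frac{5v_*}{3},\qquad
\theta_1\ge\frac1{12}\left(\frac{16\epsilon}{r}\right)^2. \tag{1.3}
$$

Here $r$ is the tensor-to-scalar ratio and $\epsilon=-\dot H/H^2$.

Second, if the small phase velocity is due entirely to heavy fields, the sequence $\theta_j$ determines $v$ as a function of $p/H$.

Third, with $n$ soft legs the multipole $\ell=2n$ is controlled by a single number $a_n$, which again depends only on $v(p)$, and $a_1=\theta_1$. We compute $a_1$ and the trispectrum coefficient $a_2$ in closed form for every $b$. For the two theories of ref. [4] we find the following values, where $G$ is Catalan's constant.

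| | Low-derivative EFT | New physics regime |
|---|---|---|
| $\theta_1$ | $\dfrac{5}{4c_s^2}$ | $\dfrac{9\pi}{16}\dfrac{\Lambda}{H}$ |
| $\theta_2/\theta_1$ | $\dfrac{3}{40}$ | $\dfrac1{32}$ |
| $a_2/a_1^2$ | $\dfrac{21}{50}$ | $\dfrac32+\dfrac{44-72G}{9\pi^2}\simeq1.253$ |

All results hold at tree level, in the decoupling limit with constant $H$ and couplings, and at leading order in $v\ll1$. As in ref. [4], the heavy fields couple to the inflationary clock only through $\delta g^{00}$, and there are no extrinsic curvature operators.

Section 2 sets up the theory and derives (1.2). Section 3 proves the bounds (1.3). In Section 4 we show that the bispectrum determines the dispersion relation, and in Section 5 we treat the higher correlators. Section 6 contains our conclusions.

## 2 Heavy fields as a refractive medium

### 2.1 The effective action and its mode functions

Let $\chi=-\delta g^{00}/2$, $\tilde\nabla=\nabla/a$ and $f_\pi^4=2\epsilon H^2M_{\rm Pl}^2$. Near freezing, $\partial_t\sim H$ and $\tilde\nabla\sim H/v$. In the Lorentz invariant combinations $(\partial\pi)^2$ and $(\partial\sigma_a)^2$, where $\sigma_a$ are the heavy fields, time derivatives are therefore a relative correction of order $v^2$. Dropping them, as in refs. [2, 3, 16], leaves

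$$
S=f_\pi^4\int d^3x\,dt\,a^3\Big[-\tfrac12(\tilde\nabla\pi)^2+\tfrac12Z_0\chi^2+\sum_a\Big(\lambda_a\chi\sigma_a-\tfrac12\sigma_a(M_a^2-\tilde\nabla^2)\sigma_a\Big)+\mathcal L_{\rm int}\Big], \tag{2.1}
$$

with $\chi=\dot\pi-\frac12(\tilde\nabla\pi)^2$. We take finitely many fields, $M_a>0$ and $Z_0\ge0$. The function $\mathcal L_{\rm int}(\chi,\sigma_a,\tilde\nabla\sigma_a)$ is rotationally invariant and starts at cubic order, but is otherwise arbitrary. From here on we treat (2.1) exactly at tree level, in units with $H=1$.

Eliminating $\sigma_a$ from the quadratic action gives the phase velocity

$$
\frac1{v^2(p)}=Z_0+\sum_a\frac{\lambda_a^2}{M_a^2+p^2}. \tag{2.2}
$$

As a function of $p^2$, $v^2$ is rational, finite and positive on $[0,\infty)$, and has non-negative imaginary part in the upper half-plane. Its partial fraction expansion is therefore

$$
v^2(p)=c_s^2+\frac{p^2}{\Lambda^2}+\sum_j\frac{\nu_j\,p^2}{p^2+m_j^2},\qquad \nu_j,m_j>0. \tag{2.3}
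$$

The term $p^2/\Lambda^2$ is present exactly when $Z_0=0$. One field with $Z_0=0$ gives (1.1).

The momentum conjugate to $\pi$ is $f_\pi^4a^3\rho$, where $\rho$ is the derivative of the bracket in (2.1) with respect to $\chi$. The Hamiltonian takes the familiar superfluid form

$$
f_\pi^4\int d^3x\,a^3\Big[\tfrac12(1+\rho)(\tilde\nabla\pi)^2+\mathcal E[\rho]\Big],\qquad
\mathcal E=\tfrac12\rho\,v^2\rho+\tfrac16F\rho^3+\ldots \tag{2.4}
$$

All free couplings sit in the kernel $F(p_1,p_2,p_3)$ and its higher-order analogues. This includes the couplings $\tilde c_3$ and $\tilde d_3$ of ref. [4]. The kernels are tree diagrams built from the inverse of the quadratic form in $(\chi,\sigma_a)$. They are rational, with poles only at negative squared momenta, so they are regular when a momentum vanishes. Hamilton's equations read

$$
\dot\pi=\tfrac12(\tilde\nabla\pi)^2+\frac{\delta\mathcal E}{\delta\rho},\qquad
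\partial_t(a^3\rho)=a\,\nabla\cdot[(1+\rho)\nabla\pi]. \tag{2.5}
$$

Set $\eta=1/a$ and $z=k\eta$. The linearized equations are solved by $\pi=K(z)\pi_{\bf k}$ and $\rho=-z^2u(z)\pi_{\bf k}$, where

$$
u''+v^2(z)\,u=0,\qquad K=u-zu',\qquad u(0)=1. \tag{2.6}
$$

The vacuum selects the solution with $u'/u\simeq iv$ at large $z$. It decays exponentially along $\arg z=\pi/4$, and time integrals are taken along this ray. The flux ${\rm Im}(u^*u')$ is constant and positive on the real axis, so the normalization at $z=0$ is always possible.

The late-time probability distribution is $|\Psi|^2=e^{2\,{\rm Im}S}$, with $S$ evaluated on the solution that has this early-time behaviour. Its quadratic part gives

$$
P_k=\frac1{2f_\pi^4\,\bar v\,k^3},\qquad r=16\epsilon\,\bar v,\qquad \bar v\equiv{\rm Im}\,u'(0)>0. \tag{2.7}
$$

### 2.2 The squeezed multipoles

Write $u_i=u(k_i\eta)$ and $K_i=K(k_i\eta)$. Inserting the linear solutions into the cubic part of (2.4) gives

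$$
B=2f_\pi^4P_{k_1}P_{k_2}P_{k_3}\,{\rm Im}\int_0^\infty d\eta\,\Big[\big(k_1^2\,{\bf k}_2\!\cdot\!{\bf k}_3\,u_1K_2K_3+2\text{ perm}\big)-(k_1k_2k_3)^2\eta^2F\,u_1u_2u_3\Big], \tag{2.8}
$$

with $F$ evaluated at $p_i=k_i\eta$.

Now take $k_3=q$ small. The term with $F$ and the permutation with $u_3$ both carry an explicit factor $q^2$. In the other two terms we use $K_3=1+O(q^2\eta^2)$ and $2{\bf k}_2\cdot{\bf k}_3=k_1^2-k_2^2-q^2$. Up to terms with a factor $q^2$, the integral is

$$
\tfrac12(k_1^2-k_2^2)\int_0^\infty d\eta\,\big(k_1^2u_1K_2-k_2^2u_2K_1\big). \tag{2.9}
$$

Put $k_{1,2}=ke^{\pm\delta/2}$, and define

$$
I(C)=\int_0^\infty dz\;u(e^{\delta/2}z)\,u(e^{-\delta/2}z),\qquad C=\cosh\delta=1+\frac{\mu^2q^2}{2k^2}. \tag{2.10}
$$

Since $K_2=(1-k_2\partial_{k_2})u_2$, we have $\int k_1^2u_1K_2\,d\eta=ke^\delta(\frac32+\partial_\delta)I$. The other term follows from $\delta\to-\delta$. Hence

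$$
\frac{B}{P_qP_k}=\Theta(C)+\frac{q^2}{k^2}\,\Xi(C,q/k),\qquad
\Theta(C)=\frac{C^2-1}{\bar v}\,{\rm Im}\,(3+2C\partial_C)I(C). \tag{2.11}
$$

The hard modes decay exponentially along the contour. The remainder $\Xi$ is therefore smooth near $C=1$, with $C$-derivatives that stay bounded as $q\to0$.

The variable $\mu$ enters only through $\mu q$. Projecting onto the Legendre polynomial of degree $\ell$ removes all lower powers of $\mu q$, so the second term of (2.11) contributes at order $q^{\ell+2}$. This proves (1.2), with $\theta_j$ the Taylor coefficients of $\Theta$. None of them involves $F$.

To find the first coefficient, note that $z\partial_z+\frac12$ is antisymmetric under integration by parts. Thus $I'(1)=-\int(zu'+u/2)^2dz$, and

$$
\bar v\,\theta_1={\rm Im}\Big(\tfrac72I_0-2I_2\Big),\qquad I_0=\int_0^\infty u^2dz,\qquad I_2=\int_0^\infty z^2u'^2dz. \tag{2.12}
$$

## 3 Bounds on the non-linearity

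The integrals in (2.12) oscillate, so even the sign of $\theta_1$ is not evident. We will compare both with one positive quantity. We parametrize the diagonal of the first quadrant by $z=e^{i\pi/4}y$, and set

$$
A=\int_0^\infty|u(e^{i\pi/4}y)|^2dy .
$$

### 3.1 The sign of the quadrupole

We begin with the phase of $L=u'/u$. By (2.3), ${\rm Im}\,v^2\ge0$ in the first quadrant. Multiplying (2.6) by $u^*$ and integrating up a vertical half-line gives, for ${\rm Re}\,z>0$ and ${\rm Im}\,z\ge0$,

$$
{\rm Re}(u^*u')(z)=-\int_0^\infty\big(|u|^2\,{\rm Im}\,v^2\big)(z+ih)\,dh\le0 .
$$

Along a horizontal line, the derivative of ${\rm Im}(u^*u')$ is $-|u|^2{\rm Im}\,v^2\le0$. Far to the right this flux is positive, because $L\simeq iv$, so it is positive on the whole line. It follows that $u$ has no zeros in this region and that

$$
{\rm Re}\,L\le0<{\rm Im}\,L. \tag{3.1}
$$

On the diagonal, (2.6) becomes $u_{yy}=(V_1-iV_2)u$, with $V_1={\rm Im}\,v^2$ and $V_2={\rm Re}\,v^2$. Checking each term of (2.3) shows that

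$$
V_1\ge0,\qquad V_2\ge0,\qquad V_1+V_2\ge v^2(y). \tag{3.2}
$$

For a pole term the last inequality reduces to $(y^2+m_j^2)^2\ge y^4+m_j^4$. Integration by parts gives

$$
-e^{i\pi/4}L\,|u|^2=\int_y^\infty\big[|u_y|^2+(V_1-iV_2)|u|^2\big]dy. \tag{3.3}
$$

The imaginary part is not positive, so $\arg L\le3\pi/4$ on the diagonal. At $y=0$ we also obtain

$$
\sqrt2\,\bar v=\int_0^\infty\big[|u_y|^2+(V_1+V_2)|u|^2\big]dy,\qquad {\rm Re}\,u'(0)\ge-\bar v. \tag{3.4}
$$

To bound $I_0$, start at a point $z_0\neq0$ of the diagonal and follow the curve with tangent $-L^*$. The phase of $u$ is constant on this curve. By (3.1), it rises and never moves to the left. It cannot cross to the right of the diagonal, because there its tangent makes an angle $\pi-\arg L\ge\pi/4$ with the real axis. It therefore reaches every height $h={\rm Im}\,z$ above $z_0$.

The mode decays exponentially between this curve and the diagonal, so we may move the contour onto the curve:

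$$
{\rm Im}\int_{z_0}^\infty\frac{u^2}{u(z_0)^2}\,dz=\int_{\rm curve}\frac{|u|^2}{|u(z_0)|^2}\,dh .
$$

Since ${\rm Re}\,L\le0$, the modulus $|u|$ on the curve is at least as large as on the diagonal at the same height. On the diagonal $dh=dy/\sqrt2$. Letting $z_0\to0$ gives

$$
{\rm Im}\,I_0\ge A/\sqrt2. \tag{3.5}
$$

To bound $I_2$, multiply the identity $\partial_y^2|u|^2=2|u_y|^2+2V_1|u|^2$ by $y^2/2$ and integrate:

$$
|I_2|\le\int_0^\infty y^2|u_y|^2dy=A-\int_0^\infty y^2V_1|u|^2dy\le A. \tag{3.6}
$$

Together with $|I_0|\le A$, these estimates give

$$
\Big(\frac7{2\sqrt2}-2\Big)A\le\bar v\,\theta_1\le\frac{11}2A. \tag{3.7}
$$

The constant on the left is positive, so the quadrupole is positive for every heavy sector.

### 3.2 The size of the quadrupole

We have $1=-2\int{\rm Re}(u^*u_y)\,dy$. The Cauchy–Schwarz inequality and (3.4) then imply $1\le4\sqrt2\,\bar vA$. From (3.7),

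$$
\theta_1\ge\frac{7-4\sqrt2}{16\,\bar v^2}>\frac1{12\,\bar v^2}, \tag{3.8}
$$

which is the last bound in (1.3).

For the other bounds we use the rescaling

$$
v(z)\to\lambda v(\lambda z):\qquad \bar v\to\lambda\bar v,\quad v_*\to\lambda v_*,\quad\Theta\to\lambda^{-2}\Theta \tag{3.9}
$$

to set $v_*=1$, that is, $v(1)=1$. By (2.3), $v^2(y)$ is non-decreasing and $v^2(y)/y^2$ is non-increasing. Hence $v^2(y)\ge\min(1,y^2)$.

For any bounded, continuous and piecewise smooth real function $\kappa(y)$, expand $\int|u_y+\kappa u|^2dy\ge0$ and use (3.2) and (3.4). The result is

$$
\sqrt2\,\bar v\ge\kappa(0)+\int_0^\infty\big[\min(1,y^2)+\kappa'-\kappa^2\big]|u|^2dy. \tag{3.10}
$$

For $\kappa=\frac12[1+\min(y,1)]$ the bracket is non-negative, so $\bar v\ge1/(2\sqrt2)>1/3$. For $\kappa=\frac35\min(y,1)$ the bracket is at least $3/5$, so $A\le5\sqrt2\,\bar v/3$. Equation (3.7) then gives $\theta_1\le55\sqrt2/6<13$.

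It remains to bound $\bar v$ from above. On the real axis,

$$
|u|''+v^2|u|=\bar v^2/|u|^3 ,
$$

and (3.1) gives $|u|'\le0$, so $|u|\le1$. Therefore $|u|''\ge\bar v^2-1$ on $[0,1]$. Integrating over this interval and using (3.4), we find $0\ge\bar v^2-\bar v-1$. Thus $\bar v\le(1+\sqrt5)/2<5/3$, and inserting the value $(1+\sqrt5)/2$ in (3.8) gives $\theta_1>1/32$. This completes the proof of (1.3).

## 4 Lifting the shape degeneracy

### 4.1 The two limiting theories

Let $\varpi=\mu q/k$. For a constant speed of sound, $u=e^{ic_sz}$, $\bar v=c_s$ and $I=i/(c_s\sqrt{2+2C})$. Equation (2.11) becomes

$$
\Theta=\frac{\varpi^2(5+\varpi^2)}{2c_s^2\sqrt{4+\varpi^2}}=\frac{5\varpi^2}{4c_s^2}\Big(1+\frac3{40}\varpi^2+\ldots\Big). \tag{4.1}
$$

The leading term agrees with eq. (3.5) of ref. [15] at small $c_s$.

In the new physics limit we use (3.9) to set $v=z$. On the diagonal, $u=\sqrt{2y}\,K_{1/4}(y^2/2)/\Gamma(\frac14)$, where $K_{1/4}$ is the modified Bessel function, and $\bar v=\Gamma(\frac34)^2/\pi$. Formula 6.576.4 of ref. [17], followed by a quadratic transformation, gives

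$$
\int_0^\infty K_{1/4}(e^\delta t)K_{1/4}(e^{-\delta}t)\,dt=\frac{\pi^2}{2\sqrt2}\,{}_2F_1\big(\tfrac14,\tfrac34;1;-\sinh^2\delta\big).
$$

Restoring the scale, we obtain

$$
\Theta=\frac{\pi\Lambda}{4H}(C^2-1)(3+2C\partial_C)\,{}_2F_1\big(\tfrac14,\tfrac34;1;1-C^2\big)=\frac{9\pi\Lambda}{16H}\varpi^2\Big(1+\frac1{32}\varpi^2+\ldots\Big). \tag{4.2}
$$

The ratios $3/40$ and $1/32$ differ, and no cubic coupling can change either. They are also both small, in keeping with the resemblance found in ref. [4]. When $q$ is the shortest side, $\varpi^2\le1/2$, so the two corrections differ by at most about 2% of the leading term.

### 4.2 Reconstructing the dispersion relation

We now prove the following statement. *If a theory of the form (2.1) has $Z_0=0$, any theory of the form (2.1) with the same coefficients $\theta_j$ has the same function $v(p)$.* The idea is to continue $\Theta$ to $C=0$, where it has a singularity governed by the behaviour of $v$ at large momentum.

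For $Z_0=0$, use (3.9) to set $\Lambda=1$. Then at large $z$,

$$
v^2=z^2+b+\sum_{j\ge1}t_jz^{-2j},\qquad b=c_s^2+\sum_j\nu_j>0. \tag{4.3}
$$

The mode $u$ is analytic for ${\rm Re}\,z>0$, since the poles of $v^2$ are imaginary. It is the recessive solution in the first quadrant, so its asymptotic expansion holds in closed subsectors of $-\pi/2<\arg z<\pi$ [18]:

$$
u\sim\mathcal N\,z^{(ib-1)/2}\,e^{iz^2/2}\exp\Big(\sum_{j\ge1}\gamma_jz^{-2j}\Big),\qquad\mathcal N\neq0. \tag{4.4}
$$

Take $\delta=i\phi$ in (2.10), with $0\le\phi<\pi/2$, and integrate along a ray of small positive angle. At large $z$ the integrand behaves as

$$
\mathcal N^2z^{ib-1}e^{iCz^2}\sum_{j\ge0}d_j(C)z^{-2j},\qquad
\sum_{j\ge0} d_jz^{-2j}\equiv\exp\Big(2\sum_{j\ge1}\gamma_jT_j(C)z^{-2j}\Big), \tag{4.5}
$$

where $T_j(C)=\cosh j\delta$ is a Chebyshev polynomial. The integral converges for $0<C\le1$. Thus $\Theta$ is real analytic on this interval, and is fixed there by the $\theta_j$.

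To find the behaviour as $C\to0^+$, subtract finitely many terms of (4.5) on $|z|>1$ and integrate them explicitly. The expansion is uniform near $C=0$, so the remainder can be made differentiable there to any desired order. Apart from a series in integer powers of $C$, we obtain

$$
I\sim\tfrac12\mathcal N^2(-iC)^{-ib/2}\,\mathcal S(C),\qquad
\mathcal S(C)=\sum_{j\ge0}d_j(C)\,\Gamma\big(\tfrac{ib}2-j\big)(-iC)^j. \tag{4.6}
$$

The expansion of $\Theta/(C^2-1)$ therefore contains three independent families of powers, $C^j$ and $C^{j\pm ib/2}$. The operator $3+2C\partial_C$ annihilates none of them. Hence $\Theta$, even if known only up to a constant factor, determines $b$ and the formal power series $\mathcal S$. The latter is normalized by $\mathcal S(0)=\Gamma(ib/2)$.

We next show that $\mathcal S$ determines the $t_j$, two at a time. Let $j$ be odd, and suppose that two theories share $b,t_1,\ldots,t_{j-1}$. Denote differences between them by $\Delta$. Subtracting their Riccati equations $L'+L^2+v^2=0$ gives

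$$
\Delta L'+\Big[2iz+\frac{ib-1}{z}+O(z^{-3})\Big]\Delta L=-\Delta v^2 .
$$

Solving in inverse powers of $z$, we find that $\gamma_1,\ldots,\gamma_{j-1}$ agree and that

$$
\Delta\gamma_j=-\frac{i\,\Delta t_j}{4j},\qquad
\Delta\gamma_{j+1}=-\frac{\Delta t_j}4+i\,\frac{b\,\Delta t_j-2\Delta t_{j+1}}{8(j+1)}. \tag{4.7}
$$

For odd $j$ we have $T_j(C)=\pm jC+O(C^3)$ and $T_{j+1}(0)=\mp1$. The difference $\Delta\mathcal S$ thus starts at order $C^{j+1}$. Its coefficient is a non-zero multiple of

$$
ij\Big(\frac{ib}2-j-1\Big)\Delta\gamma_j-\Delta\gamma_{j+1}=-\frac j4\,\Delta t_j+i\,\frac{jb\,\Delta t_j+2\Delta t_{j+1}}{8(j+1)}. \tag{4.8}
$$

The $t_j$ are real. If (4.8) vanishes, its real part gives $\Delta t_j=0$, and its imaginary part then gives $\Delta t_{j+1}=0$. By induction the two rational functions (4.3) coincide. Since $\theta_1>0$, the overall size of $\Theta$ then fixes $\Lambda$ through (3.9).

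Finally, a theory with $Z_0>0$ cannot reproduce these multipoles. Its phase velocity tends to a constant $v_\infty$, so the integrand of (2.10) behaves as $\exp[2iv_\infty z\cos(\phi/2)]$. Then $\Theta$ is analytic at $C=0$, whereas (4.6) is singular there. This completes the proof.

By (2.2), the poles and residues of $1/v^2$ now give each distinct mass $M_a$ that mixes with $\pi$, together with the sum of $\lambda_a^2$ at that mass.

## 5 Trispectra and higher correlators

### 5.1 A soft theorem at every multiplicity

Consider a correlator with two hard momenta close to $\pm{\bf k}$ and $n$ soft momenta ${\bf q}_i$ of order $q$. The lowest orders in $q$ are the subject of the multi-soft consistency relations [19]. To go further we use response functions, as is done in large-scale structure [20].

At tree level, the covariance of the hard modes in a given late-time soft field $\mathcal R_L$ is the inverse Hessian of $-\ln|\Psi|^2$. Let $R_n$ be its $n$th derivative with respect to $\mathcal R_L$, divided by $P_k$. It collects the diagrams in which every soft leg attaches directly to the hard line. In terms of the trispectrum $\mathcal T$,

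$$
R_1=\frac B{P_qP_k},\qquad
R_2=\frac{\mathcal T-B(q_1,q_2,Q)\,B(Q,k_1,k_2)/P_Q}{P_{q_1}P_{q_2}P_k},\qquad Q=|{\bf q}_1+{\bf q}_2|. \tag{5.1}
$$

We claim that, at leading order in $q$, the multipole $\ell=2n$ in the direction $\hat{\bf k}$ is

$$
R_n\Big|_{\ell=2n}=n!\,a_n\prod_{i=1}^n\frac{({\bf q}_i\cdot\hat{\bf k})^2}{k^2}\,\bigg|_{\ell=2n},\qquad
\sum_{n\ge0}a_ns^n=\frac{\bar v}{\bar v(s)}. \tag{5.2}
$$

Here $\bar v(s)=\lim_{z\to0^+}{\rm Im}(Y/K)$ is computed, order by order in real $s$, from the vacuum solution of the linear system

$$
K'=z^2\,v^2(z\sqrt g)\,Y,\qquad Y'=-\frac{g}{z^2}K,\qquad g=1-sz^2. \tag{5.3}
$$

At $s=0$ this is (2.6), with $Y=u/z$.

To prove the claim, we obtain the Hessian by linearizing (2.5) about the classical solution $(\pi_L,\rho_L)$ with soft boundary data. By (2.5), both $\rho_L$ and the time-dependent part of $\pi_L$ vanish like $\eta^2$ at late times. Scale invariance then makes each of their Fourier components $O(q^2\eta^2)$.

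The direction $\hat{\bf k}$ enters only through the products ${\bf k}\cdot{\bf q}_i$. It does so analytically, because the hard modes decay exponentially along the contour. The multipole $\ell$ of any term therefore costs a factor $q^\ell$. A term costs a further $q^2$ if it contains $\rho_L$, the time-dependent part of $\pi_L$, or a product ${\bf q}_i\cdot{\bf q}_j$, so all such terms may be dropped. This removes $F$ and every higher kernel, since they appear multiplied by $\rho_L$.

What remains is a power series in the ${\bf k}\cdot{\bf q}_i$. We may compute it by taking all the ${\bf q}_i$ proportional to one complex vector ${\bf e}$ with ${\bf e}\cdot{\bf e}=0$. Then $\pi_L=\varphi({\bf e}\cdot{\bf x})$, $\rho_L=0$ is an exact static solution of (2.5). Its fluctuations obey

$$
\mathcal D\,\delta\pi=v^2\delta\rho,\qquad \mathcal D(a^3\delta\rho)=a\nabla^2\delta\pi,\qquad \mathcal D=\partial_t-a^{-2}\varphi'\,{\bf e}\cdot\nabla. \tag{5.4}
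$$

Now pass to coordinates that follow the flow, ${\bf x}={\bf X}+\frac12\eta^2\varphi'{\bf e}$. This change was used at linear order in ref. [15]. Because ${\bf e}$ is null, it gives exactly

$$
\mathcal D=\partial_t\big|_{\bf X},\qquad \nabla_{\bf x}^2=\nabla_{\bf X}^2-\eta^2\varphi''\,({\bf e}\cdot\nabla_{\bf X})^2. \tag{5.5}
$$

The shift vanishes as $\eta^2$, while $a^3\delta\rho$ grows only as $1/\eta$, so the late-time Hessian is unchanged.

The background now enters only through $\varphi''$, so each soft leg brings at least two powers of $q$. At order $q^{2n}$ we may therefore treat $\varphi''$ as constant. Its whole effect is the replacement $k^2\to k^2(1-sz^2)$, with

$$
s=-\hat k^i\hat k^j\,\partial_i\partial_j\mathcal R_L/k^2 .
$$

With $\delta\pi\propto K$ and $\delta\rho\propto-z^3Y$, eqs. (5.4) become (5.3). The Hessian is $2f_\pi^4k^3\bar v(s)$, and inverting it proves (5.2).

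The result is simplest for the parallelogram ${\bf q}_2\to-{\bf q}_1$. The subtraction in (5.1) is then $O(Q)$ by (2.11), and vanishes. Writing $\mathsf P_\ell$ for the Legendre polynomials in $\hat{\bf q}\cdot\hat{\bf k}$, we have

$$
\frac B{P_qP_k}\bigg|_{\ell=2}=\frac23a_1\frac{q^2}{k^2}\,\mathsf P_2,\qquad
\frac{\mathcal T({\bf q},-{\bf q},{\bf k},-{\bf k})}{P_q^2P_k}\bigg|_{\ell=4}=\frac{16}{35}a_2\frac{q^4}{k^4}\,\mathsf P_4. \tag{5.6}
$$

### 5.2 One heavy field

We now evaluate $a_1$ and $a_2$ for (1.1). Rescale so that $v^2=b+z^2$. The original $a_n$ is recovered by multiplying by $(\Lambda/H)^n$.

On the diagonal, $u$ is proportional to the parabolic cylinder function $D_{(ib-1)/2}(\sqrt2\,y)$. This gives

$$
u'(0)=2e^{3\pi i/4}\,\frac{\Gamma(\frac34-\frac{ib}4)}{\Gamma(\frac14-\frac{ib}4)},\qquad
\bar v_b=\frac{e^{\pi b/4}}\pi\,\Big|\Gamma\Big(\frac34+\frac{ib}4\Big)\Big|^2. \tag{5.7}
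$$

The corresponding spectrum is the large-mixing limit of the exact result of ref. [8] (see also ref. [6]). We will need

$$
W\equiv\frac{d\ln\bar v_b}{db}=\frac\pi4-\frac12\,{\rm Im}\,\psi\Big(\frac34+\frac{ib}4\Big), \tag{5.8}
$$

where $\psi$ is the digamma function.

To solve (5.3), set $w=z/(1+sz^2)$ and $U=wY$. The system becomes $U_{ww}+\Omega\,U=0$, with

$$
\Omega=\frac{z^4}{w^4}\,\frac{b+z^2g}{g}=b\,(1+5sw^2+21s^2w^4)+w^2(1+6sw^2+27s^2w^4)+O(s^3), \tag{5.9}
$$

and $\bar v(s)={\rm Im}(U_w/U)$ at $w=0$.

A Liouville transformation maps this equation back to the unperturbed one. Define

$$
\begin{aligned}
f(w)&=w+s\Big(\frac b8w+\frac34w^3\Big)+s^2\Big(-\frac{21b^2+198}{128}w+\frac{3b}{16}w^3+\frac{39}{32}w^5\Big),\\
\beta&=b-\frac s4(b^2+9)+\frac{3s^2}8\,b\,(b^2+9).
\end{aligned} \tag{5.10}
$$

Direct substitution shows that

$$
\Omega=f'^2(\beta+f^2)+\frac{f'''}{2f'}-\frac{3f''^2}{4f'^2}+O(s^3).
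$$

Hence $U\propto f'^{-1/2}u_\beta(f)$, where $u_\beta$ is the unperturbed mode with $b$ replaced by $\beta$. Since $f$ is real and odd, $\bar v(s)=f'(0)\,\bar v_\beta$. Expanding in $s$ gives

$$
\begin{aligned}
a_1&=\frac\Lambda H\Big[\frac{b^2+9}4\,W-\frac b8\Big],\\
a_2&=\frac{a_1^2}2+\frac{\Lambda^2}{H^2}(b^2+9)\Big[\frac{11}{64}-\frac{3b}8\,W-\frac{b^2+9}{32}\,\frac{dW}{db}\Big].
\end{aligned} \tag{5.11}
$$

At $b=0$ we have $W=\pi/4$ and $dW/db=G-\pi^2/8$. Thus $a_1=9\pi\Lambda/(16H)$, which agrees with the independent calculation (4.2), and

$$
\frac{a_2}{a_1^2}=\frac32+\frac{44-72G}{9\pi^2}\simeq1.253. \tag{5.12}
$$

At large $b$, Stirling's series gives $2W=b^{-1}+b^{-3}+5b^{-5}+61b^{-7}+\ldots$. Thus $a_1\to5/(4c_s^2)$, which agrees with (4.1), and

$$
\frac{a_2}{a_1^2}=\frac{21}{50}-\frac{162}{125\,b^2}+O(b^{-4}). \tag{5.13}
$$

The value $21/50$ can be checked separately. For constant $v$, the system (5.3) is solved by $K\propto e^{-\xi/2}\,\mathsf U(N-\frac14,-\frac12,\xi)$. Here $\mathsf U$ is Tricomi's function, $\xi=-c_s\sqrt s\,z^2$ and $N=c_s/(4\sqrt s)$. The coefficient of $z^3$ in $K/K(0)$ gives all the $a_n$ of the low-derivative EFT:

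$$
\sum_na_ns^n\sim N^{3/2}\frac{\Gamma(N-\frac14)}{\Gamma(N+\frac54)}=1+\frac54\frac s{c_s^2}+\frac{21}{32}\frac{s^2}{c_s^4}+\ldots \tag{5.14}
$$

This again gives $a_2/a_1^2=21/50$.

Once the quadrupoles of their bispectra are matched, the two theories of ref. [4] therefore predict trispectrum hexadecapoles that differ by a factor close to three. This holds for all values of the cubic and quartic couplings.

## 6 Concluding remarks

The interactions of a heavy sector enter the Goldstone theory through an energy functional of the density $\rho$. A long mode perturbs this density isotropically and only at second order in its momentum. The leading term of each high multipole is therefore insensitive to those interactions, and probes the dispersion relation directly.

This turns the estimate $f_{\rm NL}\sim v_*^{-2}$ into a two-sided bound, with a definite sign, on the squeezed quadrupole. It also shows that heavy sectors with $Z_0=0$ and different dispersion relations never share a bispectrum. Finally, it identifies a corner of the trispectrum that separates the low-derivative EFT from the new physics regime, as anticipated in ref. [4].

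These results have limits. The constants in (1.3) are not optimal: $v_*^2\theta_1$ equals $5/4$ and $9\pi/16$ in the two limiting theories. The reconstruction of Section 4.2 assumes exact data, and we have not shown uniqueness among theories that all have $Z_0>0$. By (5.12) and (5.13), the ratio $a_2/a_1^2$ is not monotonic in $b$, so it separates the two limits but does not always fix an intermediate $b$ by itself. Whether a future survey can measure these multipoles requires a forecast, which we have not attempted.
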